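\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fP}{\mathfrak{P}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\codim}{codim}

\begin{document}

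\title{On liftable modules with no Serre lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q\to R$ be a surjection of Noetherian local rings. KC asked whether an
$R$-module can lift to $Q$ in the homological sense and yet have no lift of
the same codimension, that is, no Serre lift. We show that it can, in two
different ways. In the first example $Q$ is reduced, $R$ is Cohen--Macaulay,
and the module has finite projective dimension; the dimensions of both rings
are the least possible for such a module. In the second, $Q$ is a nilpotent
thickening of a regular local ring of any positive dimension, $R$ is Artinian,
and every lift of the module has finite length. We also give conditions under
which a Serre lift does exist, and answer a related question of KC on modules
with unbalanced support.
\end{abstract}

\maketitle

\section{Introduction: Two ways of lifting a module}

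Throughout, rings are commutative and Noetherian, and modules are finitely
generated unless we say otherwise. Let $Q\to R$ be a surjection of local
rings and let $M$ be a nonzero $R$-module. By a \emph{lift} of $M$ we mean any
$Q$-module $L$ with $L\otimes_QR\cong M$. Lifts always exist, since $M$ itself
is one, so the notion is useful only with a further condition. A lift $L$ is
\emph{homological} if $\Tor_i^Q(L,R)=0$ for all $i>0$. It is a \emph{Serre
lift} if
\[
\dim Q-\dim L=\dim R-\dim M .
\]

The first condition is the classical one. It appears in Grothendieck's lifting
problem, which Hochster answered in the negative \cite{Ho}, and it was studied
by Auslander, Ding and Solberg \cite{ADS} and by Jorgensen \cite{Jo}. The
second is due to KC and Soto Levins \cite{KS}, who use it to obtain bounds on
lengths from Serre's theory of intersection multiplicities. See \cite{KKMSW}
and \cite{ST} for more recent work.

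A Serre lift is meant to be the weaker notion. When $Q$ is regular, every
homological lift is a Serre lift \cite[Proposition 1.6]{KS}. For singular $Q$,
KC observed that a particular homological lift may have the wrong dimension
\cite[Remark 3.5]{KC}. In his example, however, $\dim Q=\dim R$, so the module
is its own Serre lift. He then asked:

\begin{ques}[{\cite[Question 3.6]{KC}}]\label{q1}
Is there a surjection of local rings $Q\to R$ and a nonzero $R$-module that
has a homological lift to $Q$ but no Serre lift?
\end{ques}

The purpose of this note is to answer this question.

\begin{thm}\label{main}
The answer to Question \ref{q1} is yes. More precisely:
\begin{enumerate}
\item There are a complete reduced local ring $Q$ of dimension $4$, a
Cohen--Macaulay quotient $R=Q/(t)$ of dimension $3$, and an $R$-module of
finite projective dimension that has a homological lift but no Serre lift.
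No module of finite projective dimension behaves in this way if $\dim Q\le3$
or $\dim R\le2$.
\item For every $s\ge1$ there are a complete local ring $Q$ whose reduction is
regular of dimension $s$, an Artinian quotient $R$, and a nonzero cyclic
$R$-module $M$ such that $M$ has a homological lift and every lift of $M$ has
finite length.
\end{enumerate}
\end{thm}

In (2) a Serre lift would have dimension $s$. The two parts complement each
other. We will see that a homological lift does yield a Serre lift if $M$ has
finite projective dimension and $Q$ is equidimensional and catenary. Part (1)
shows that the hypothesis on $Q$ cannot be dropped, and part (2) shows the same
for the hypothesis on $M$.

Both constructions depend on recent work of others. Starting from the module
of Dutta, Hochster and McLaughlin \cite{DHM}, Ma \cite{Ma} disproved the
dimension inequality conjectured by Peskine and Szpiro \cite{PS}. His module
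has finite projective dimension, and its support has positive dimension but
meets a top-dimensional component of the ring only at the closed point. KC
\cite{KC} calls such a support \emph{unbalanced} and gives a variant of Ma's
module, which is the one we use. For (1) we enlarge the component that the
support misses. For (2) we turn the module into a ring, so that the missed
component becomes the module to be lifted.

Section 2 fixes notation and states the results that we quote. In Section 3 we
give sufficient conditions for a Serre lift to exist (Theorem \ref{positive}).
Sections 4 and 5 prove the two parts of Theorem \ref{main}. In Section 6 we use
the ring of Section 5 to answer \cite[Question 2.3]{KC}, and we list the cases
that our examples do not decide.

\section{Notations and preliminary results}

For a nonzero module $M$ over a local ring $R$ we write
$\codim_RM=\dim R-\dim M$. Thus a lift $L$ of $M$ is a Serre lift when
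$\codim_QL=\codim_RM$. One always has $\grade M\le\codim_RM$. Two modules are
\emph{Tor-independent} if their Tor modules vanish in all positive degrees.

If $L$ is a homological lift of $M$, then the minimal $Q$-free resolution of
$L$ reduces to the minimal $R$-free resolution of $M$. So $L$ and $M$ have the
same Betti numbers, and $\pd_QL=\pd_RM$. The same holds after localizing at a
prime of $R$, which we identify with its preimage in $Q$.

All of our homological lifts come from the following two standard facts.

\begin{lem}\label{mcm}
Let $U$ be a Cohen--Macaulay local ring. A $U$-module $X$ of finite projective
dimension is Tor-independent of every maximal Cohen--Macaulay $U$-module $Y$.
\end{lem}

\begin{proof}
Let $F$ be a finite free resolution of $X$, with differentials $\partial_i$ of
rank $r_i$. The ideal of $r_i\times r_i$ minors of $\partial_i$ is the unit
ideal or contains a $U$-regular sequence of length $i$. Such a sequence is
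also $Y$-regular. So $F\otimes_UY$ is acyclic by the Buchsbaum--Eisenbud
criterion \cite[Theorem 9.1.6]{BH}.
\end{proof}

\begin{lem}\label{basechange}
Let $U\to Q\to R$ be ring homomorphisms and let $X$ be a $U$-module with
$\Tor_i^U(X,Q)=0=\Tor_i^U(X,R)$ for all $i>0$. Then $L=X\otimes_UQ$ satisfies
$L\otimes_QR\cong X\otimes_UR$ and $\Tor_i^Q(L,R)=0$ for all $i>0$.
\end{lem}

\begin{proof}
If $F$ is a free resolution of $X$, then $F\otimes_UQ$ is a free resolution of
$L$, and $(F\otimes_UQ)\otimes_QR=F\otimes_UR$ is acyclic.
\end{proof}

For the positive results we need the following.

\begin{thm}\label{classical}
Let $Q$ be a local ring and $L$ a nonzero $Q$-module.
\begin{enumerate}
\item \textup{(The intersection theorem, \cite{PS,Ro}.)} If $\pd_QL<\infty$,
then $\codim_QL\le\pd_QL$.
\item \textup{(Auslander--Buchsbaum, see \cite{No}.)} Suppose $\pd_QL<\infty$,
and let $\chi(L)$ be the alternating sum of the Betti numbers of $L$. If
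$\chi(L)\neq0$, then $\Ann L=0$. If $\chi(L)=0$, then $\grade L\ge1$.
\item \textup{(MacRae, \cite{Mac,No}.)} If $\pd_QL<\infty$ and $\grade L=1$,
then the zeroth Fitting ideal of $L$ lies in a proper principal ideal.
\item \textup{(The depth formula, \cite[Proposition 2.5]{HW}.)} If $Q$ is a
complete intersection and $Y$ is a nonzero module that is Tor-independent of
$L$, then
\[
\depth L+\depth Y=\depth Q+\depth(L\otimes_QY).
\]
\end{enumerate}
\end{thm}

Next we fix the data behind all of the examples. Let $k=\CC$ and put
\[
U=k[[x,y,z,w,u]]/(xw-yz,\,ux,\,uz),\qquad \p=(x,y,z,w)U .
\]
We write $\m$ for the maximal ideal of $U$. The ring $U$ is the fiber product
of $k[[y,w,u]]$ and the quadric
\[
B=U/uU=k[[x,y,z,w]]/(xw-yz)
\]
over $k[[y,w]]$. It is therefore reduced and Cohen--Macaulay of dimension $3$,
and $B$ is a maximal Cohen--Macaulay $U$-module. We have $U/\p=k[[u]]$, and
$\p$ has height $2$.

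\begin{thm}[{\cite[Section 3.2]{KC}, after \cite{Ma}}]\label{input}
There is a $U$-module $N$ of finite projective dimension with an exact sequence
\[
0\longrightarrow T\longrightarrow N\xrightarrow{\ \pi\ }U/\p\longrightarrow0
\]
in which $T$ has finite length.
\end{thm}

This is the module called $M_0$ in \cite{KC}. It is obtained by patching a
free resolution of $k[[u]]\oplus k^5$ over $k[[y,w,u]]$ with a free resolution
of a Dutta--Hochster--McLaughlin module over $B$. We use nothing about it
beyond the statement above. Note that $\Supp N=V(\p)$, so $\dim N=1$ and
$N/uN$ has finite length.

Finally, we introduce notation for products.

\begin{dfn}\label{powers}
For $s\ge1$, let $U_s$ be the completed tensor product of $s$ copies of $U$
over $k$. For a $U$-module or finite $U$-algebra $X$, let $X_s$ be the
completed tensor product of $s$ copies of $X$. We write $u_1,\dots,u_s\in U_s$
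for the copies of $u$.
\end{dfn}

The completed tensor product over $k$ is exact in each variable, and it adds
dimensions and depths. Hence $U_s$ is Cohen--Macaulay of dimension $3s$, and
$B_s=U_s/(u_1,\dots,u_s)$ is a maximal Cohen--Macaulay $U_s$-module. If $X$ has
finite projective dimension over $U$, then so does $X_s$ over $U_s$, as one
sees by taking the product of $s$ copies of a finite free resolution.

\section{Some general remarks on Serre lifts}

In this section we find out where an example for Question \ref{q1} cannot live.

\begin{thm}\label{positive}
Let $Q\to R$ be a surjection of local rings, and let $M$ be a nonzero
$R$-module that has a homological lift. Then $M$ has a Serre lift in each of
the following cases:
\begin{enumerate}
\item $\pd_RM<\infty$, and $Q$ is equidimensional and catenary;
\item $\pd_RM<\infty$, and $M$ is perfect or has grade at most $1$;
\item $Q$ is a complete intersection.
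\end{enumerate}
\end{thm}

The homological lift need not itself be a Serre lift, as
\cite[Remark 3.5]{KC} shows. The point is that a lift which is too large can
always be cut down.

\begin{lem}\label{cut}
A nonzero $R$-module $M$ has a Serre lift if and only if it has a lift $L$
with $\codim_QL\le\codim_RM$.
\end{lem}

\begin{proof}
One direction is clear. Let $I$ be the kernel of $Q\to R$, and let $L$ be a
lift with $\codim_QL<\codim_RM$. Since $\dim Q\ge\dim R$, we have
$\dim L>\dim L/IL$. So $I$ lies in no prime $\q\in\Supp L$ with
$\dim Q/\q=\dim L$. Choose $f\in I$ outside these primes. Then $L/fL$ is again
a lift of $M$, and its dimension is $\dim L-1$. We repeat this until the two
codimensions agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Let $L$ be a homological lift and put $h=\codim_RM$. By Lemma \ref{cut} it is
enough to prove $\codim_QL\le h$.

We treat (1) and (3) together. Choose $\q\in\Supp M$ with $\dim R/\q=\dim M$.
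Then $M_\q$ has finite length and $\depth R_\q\le\dim R_\q\le h$. We claim that
\begin{equation}\label{local}
\dim Q_\q-\dim L_\q\le\depth R_\q .
\end{equation}
In case (1), the Auslander--Buchsbaum formula gives
$\pd L_\q=\pd M_\q=\depth R_\q$, and the claim is Theorem \ref{classical}(1).
In case (3), the ring $Q_\q$ is a complete intersection \cite{Av}. The depth
formula gives $\depth L_\q+\depth R_\q=\dim Q_\q$, which again proves the
claim. In both cases $\dim Q=\dim Q_\q+\dim Q/\q$. So \eqref{local} yields
\[
\dim L\ge\dim L_\q+\dim Q/\q\ge\dim Q-h .
\]

Now consider (2). If $M$ is perfect, then
\[
\codim_QL\le\pd_QL=\pd_RM=\grade M\le h .
\]
If $\grade M=0$, then $\chi(L)=\chi(M)\ne0$, so $\Ann L=0$ and $\codim_QL=0$.
Suppose that $\grade M=1$. Then $h\ge1$ and $\chi(L)=\chi(M)=0$, so
$\grade L\ge1$. Choose $\q\in\Supp M$ with $\depth R_\q=1$. Then
\[
\grade L\le\grade L_\q\le\pd L_\q=\pd M_\q\le1 .
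\]
By Theorem \ref{classical}(3), the support of $L$ contains $V(\delta)$ for some
nonunit $\delta\in Q$. Hence $\codim_QL\le1\le h$.
\end{proof}

\begin{cor}\label{small}
Let $M$ be a nonzero $R$-module of finite projective dimension that has a
homological lift. If $\dim R\le2$ or $\dim Q\le3$, then $M$ has a Serre lift.
\end{cor}

\begin{proof}
If $\dim R\le2$, then $\grade M\le\pd_RM\le2$, so Theorem \ref{positive}(2)
applies. If $\dim Q\le3$ and $\dim R>2$, then $\dim Q=\dim R$, and $M$ is its
own Serre lift.
\end{proof}

\section{Modules of finite projective dimension}

The next result converts any Tor-independent intersection of unexpectedly
small dimension into an example for Question \ref{q1}.

\begin{prop}\label{wing}
Let $R$ be a local ring, $J$ a proper ideal, and $M$ a nonzero $R$-module that
is Tor-independent of $R/J$. For $n\ge1$ put
\[
Q=R[[t_1,\dots,t_n]]/(t_1,\dots,t_n)J ,
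\]
and map $Q$ onto $R$ by sending each $t_i$ to $0$. Then:
\begin{enumerate}
\item $M$ has a homological lift to $Q$.
\item Every lift $L$ of $M$ satisfies
$\dim L\le\max\{\dim M,\ \dim M/JM+n\}$.
\item If $n>\dim R-\dim R/J$ and
\[
\dim M/JM<\dim M+\dim R/J-\dim R ,
\]
then $M$ has no Serre lift.
\end{enumerate}
\end{prop}

\begin{proof}
Write $t$ for $t_1,\dots,t_n$. As an $R$-module, $Q=R\oplus F$, where
$F=(t)(R/J)[[t]]$. The module $F$ is not finitely generated over $R/J$, but it
is flat, being a direct summand of $(R/J)[[t]]$. Hence
\[
\Tor_i^R(M,F)\cong\Tor_i^R(M,R/J)\otimes_{R/J}F=0\qquad(i>0).
\]
Lemma \ref{basechange}, applied to $R\to Q\to R$, shows that $M\otimes_RQ$ is a
homological lift of $M$. This proves (1).

Since $(t)J=0$ in $Q$, we have $\Spec Q=V(t)\cup V(JQ)$. So the dimension of a
lift $L$ is the larger of $\dim L/(t)L$ and $\dim L/JL$. The first number is
$\dim M$. The second is at most $n+\dim L/(t,J)L=n+\dim M/JM$. This proves (2).

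Under the hypotheses of (3) we have $\dim Q=\dim R/J+n$. So a Serre lift would
have dimension $\dim M+\dim R/J+n-\dim R$. The two hypotheses say that this
number exceeds both terms of the maximum in (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Take $R=U$, $J=uU$, $M=N$ and $n=1$. By Lemma \ref{mcm}, $N$ is
Tor-independent of $U/J=B$. The resulting ring is
\[
Q=k[[x,y,z,w,u,t]]/(xw-yz,\,ux,\,uz,\,ut).
\]
It embeds in $U\times B[[t]]$, so it is reduced, and it has dimension $4$. By
Proposition \ref{wing}, $N$ has a homological lift, and every lift of $N$ has
dimension at most $1$. A Serre lift would have dimension $4-\codim_UN=2$. The
last assertion of Theorem \ref{main}(1) is Corollary \ref{small}.
\end{proof}

\begin{eg}
The deficit in dimension can be as large as we like. Take $R=U_s$,
$J=(u_1,\dots,u_s)$, $M=N_s$ and $n=s$ in Proposition \ref{wing}. Then
$\dim Q=4s$, $\dim R=3s$ and $\dim M=s$, and $M/JM$ has finite length. The
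module $M$ has finite projective dimension and has a homological lift. Every
lift of $M$ has dimension $s$, while a Serre lift would have dimension $2s$.
\end{eg}

\section{Cyclic modules over Artinian rings}

The rings $Q$ of the previous section are not equidimensional, and by Theorem
\ref{positive} this was unavoidable there. We now give examples in which
$\Spec Q$ is irreducible. The obstruction will depend only on the annihilator
of the module to be lifted. The following statement contains Theorem
\ref{main}(2).

\begin{thm}\label{artinian}
For every $s\ge1$ there are a complete local ring $Q$, an Artinian quotient
$R\neq0$, and a proper ideal $\fa$ of $R$ with these properties:
\begin{enumerate}
\item the reduction of $Q$ is $k[[u_1,\dots,u_s]]$;
\item $R/\fa$ has a homological lift to $Q$;
\item every $Q$-module $L$ with $\fa(L\otimes_QR)=0$ has finite length.
\end{enumerate}
In particular, no nonzero $R$-module annihilated by $\fa$ has a Serre lift.
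\end{thm}

We begin by making the module $N$ into an ideal of a ring. The device of
trading a module of finite projective dimension for a ring, at the cost of
adding a complete intersection, is in the spirit of Smoke \cite{Sm}.

\begin{lem}\label{algebra}
There are a local $U$-algebra $A$, finite over $U$, and a system of parameters
$a,b,c$ of $U$ with $c\in\m^2$, such that:
\begin{enumerate}
\item $A$ has an ideal $I$, isomorphic to $N$ as a $U$-module, with
$A/I=U/(a,b,c)$;
\item $\pd_UA<\infty$;
\item there is a surjection of $U$-algebras $\nu\colon A\to U/\p=k[[u]]$ whose
kernel has finite length, and $\nu(I)\subseteq(u^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
The ideal $\Ann N$ has radical $\p$, hence grade $2$. Choose a regular sequence
$a,b$ in it and put $\overline U=U/(a,b)$. Then $\overline U$ is
Cohen--Macaulay of dimension $1$, and $N$ is a $\overline U$-module. Choose
$r\ge2$ with $\m^rT=0$, and choose $c\in\m^r$ that is a nonzerodivisor on
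$\overline U$. Since $\p N\subseteq T$, we have
\[
cT=0,\qquad c\,\p N=0 .
\]

Fix $e\in N$ with $\pi(e)=1$. Every $n\in N$ has the form $\lambda e+\tau$
with $\lambda\in U$ and $\tau\in T$, and $\lambda$ is unique modulo $\p$. As
$c\,\p e=0$, the rule
\[
(\lambda e+\tau)*(\lambda'e+\tau')=c\lambda\lambda'e
\]
is a well-defined product on $N$. It is $U$-bilinear, commutative and
associative. As $cT=0$, it satisfies
\begin{equation}\label{unit}
e*n=cn\qquad\text{for all }n\in N .
\end{equation}
Make $A'=\overline U\oplus N$ into a commutative $\overline U$-algebra by
\[
(\mu,n)(\mu',n')=(\mu\mu',\ \mu n'+\mu'n+n*n').
\]
By \eqref{unit}, the element $\theta=(c,-e)$ annihilates the ideal $0\oplus N$.
So the ideal generated by $\theta$ is just $\overline U\theta$. Put
\[
A=A'/\overline U\theta ,
\]
and let $I$ be the image of $0\oplus N$ in $A$.

Since $c$ is a nonzerodivisor on $\overline U$, we have
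$\overline U\theta\cap(0\oplus N)=0$. This gives an exact sequence of
$U$-modules
\begin{equation}\label{ses}
0\longrightarrow N\longrightarrow A\longrightarrow U/(a,b,c)\longrightarrow0 ,
\end{equation}
which proves (1). Both ends of \eqref{ses} have finite projective dimension,
which proves (2). Every maximal ideal of $A$ contains $\m A$, because $A$ is
finite over $U$. It then contains $I$, because $I^2\subseteq cI$. As $A/I$ is
local, so is $A$.

For (3), write $\overline\mu$ for the image of $\mu$ in $U/\p$; this makes
sense for $\mu\in\overline U$ because $a,b\in\p$. The map
\[
A'\longrightarrow U/\p,\qquad
(\mu,n)\longmapsto\overline\mu+\overline c\,\pi(n)
\]
is a homomorphism of $U$-algebras, since
$\pi(n*n')=\overline c\,\pi(n)\pi(n')$. It kills $\theta$, so it induces a
surjection $\nu\colon A\to U/\p$. We have
$\nu(I)=(\overline c)\subseteq(u^2)$. By \eqref{ses}, the support of $A$ over
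$U$ is $V(\p)$, and $A_\p\cong N_\p$ has length $1$. So $\nu_\p$ is bijective,
and the kernel of $\nu$ has finite length.
\end{proof}

The kernel of $\nu$ is a proper ideal of finite length in a local ring, so it
is nilpotent. Thus $A$ is a one-dimensional ring with reduction $k[[u]]$, and
it is reduced away from the closed point. Now we can prove Theorem
\ref{artinian}.

\begin{proof}[Proof of Theorem \ref{artinian}]
With the notation of Definition \ref{powers}, put
\[
Q=A_s,\qquad R=(A/I)_s,\qquad\fa=(u_1,\dots,u_s)R .
\]
The ring $R$ is Artinian. It equals $Q/K$, where $K$ is the ideal generated by
the $s$ copies of $I$. The copies of $\nu$ give a surjection of $Q$ onto
$D=k[[u_1,\dots,u_s]]$. Its kernel is generated by the copies of $\ker\nu$, so
it is nilpotent. This proves (1).

Both $A$ and $A/I$ have finite projective dimension over $U$, so both $Q$ and
$R$ have finite projective dimension over $U_s$. By Lemma \ref{mcm} they are
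Tor-independent of $B_s=U_s/(u_1,\dots,u_s)$. Lemma \ref{basechange}, applied
to $U_s\to Q\to R$ and $X=B_s$, shows that $Q/(u_1,\dots,u_s)Q$ is a
homological lift of $R/\fa$. This proves (2).

Now let $L$ be a $Q$-module with $\fa(L/KL)=0$. This says that
$(u_1,\dots,u_s)L\subseteq KL$. Let $\n$ be the maximal ideal of $D$ and put
$Y=L\otimes_QD$. By Lemma \ref{algebra}(3) we have $KD\subseteq\n^2$. Hence
\[
\n Y\subseteq KY\subseteq\n^2Y ,
\]
and $\n Y=0$ by Nakayama's lemma. Since $D$ is the reduction of $Q$, the
modules $L$ and $Y$ have the same support. So $L$ has finite length, which
proves (3).

Finally, $R$ is Artinian, so a Serre lift of a nonzero $R$-module has dimension
$\dim Q=s>0$.
\end{proof}

\begin{rmk}
The ring $Q$ in Theorem \ref{artinian} is complete with irreducible spectrum,
hence equidimensional and catenary. Moreover $\dim Q=1$ is the least dimension
in which Question \ref{q1} can have a positive answer, since every module is
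its own Serre lift when $\dim Q=\dim R$.
\end{rmk}

\section{Unbalanced supports and open questions}

We close with another application of Lemma \ref{algebra}. The setting is that
of \cite[Section 2]{KC}. Let $S$ be a local ring with nonzero ideals $I'$ and
$J$ such that $I'\cap J=0$ and $\dim S/J=\dim S$. Let $M$ be an $S$-module with
\[
\dim M/I'M\ge1,\qquad\dim M/JM=0 .
\]
KC calls $S/J$ the \emph{collapsed wing} of $M$. In \cite[Question 2.3]{KC} he
asks whether $\Tor_i^S(M,S/J)$ must be nonzero for some $i>0$ when $M$ has
positive depth. He proves this when $J$ is principal, and in one other case.
In general the answer is no.

\begin{thm}\label{tor}
There are $S$, $I'$, $J$ and $M$ as above such that $S$ and $M$ are
Cohen--Macaulay of dimension $1$, the module $M$ is cyclic, and
$\Tor_i^S(M,S/J)=0$ for all $i>0$.
\end{thm}

\begin{proof}
Let $A$ be as in Lemma \ref{algebra}. Choose a surjection of $U$-algebras
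\[
P=U[[Y_1,\dots,Y_g]]\longrightarrow A ,
\]
with kernel $H$, and let $\fP$ be the kernel of the composite $P\to k[[u]]$.
The ring $P$ is Cohen--Macaulay of dimension $g+3$. The radical of $H$ is
$\fP$, which has height $g+2$. Since $u\notin\fP$, the ring $P_\fP$ is a
localization of $k[[y,w,u,Y_1,\dots,Y_g]]$, so it is regular. Since $A_\fP$ is
a field, $HP_\fP=\fP P_\fP$.

We choose $f_1,\dots,f_{g+2}\in H$ one at a time. We require that $f_i$ lie in
no minimal prime of $(f_1,\dots,f_{i-1})$, and that its image in $P_\fP$ lie
outside $(f_1,\dots,f_{i-1})P_\fP+\fP^2P_\fP$. This is possible by prime
avoidance, which allows one of the ideals to be avoided not to be prime. The
$f_i$ then form a regular sequence that generates $\fP P_\fP$. Put
\[
S=P/(f_1,\dots,f_{g+2}),\qquad J=HS,\qquad I'=\Ann_SJ,\qquad M=S/uS .
\]
Then $S$ is Cohen--Macaulay of dimension $1$, and $S/J=A$ has dimension $1$.

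The $P$-module $X=P/uP=B[[Y_1,\dots,Y_g]]$ is maximal Cohen--Macaulay, so the
$f_i$ are a regular sequence on it. Hence $M=X\otimes_PS$ is Cohen--Macaulay of
dimension $1$, and $X$ is Tor-independent of $S$ over $P$. As $P$ is flat over
$U$, we also have
\[
\Tor_i^P(X,A)\cong\Tor_i^U(B,A)=0\qquad(i>0)
\]
by Lemmas \ref{mcm} and \ref{algebra}(2). Lemma \ref{basechange}, applied to
$P\to S\to A$, gives $\Tor_i^S(M,A)=0$ for all $i>0$. The module $M/JM=A/uA$
has finite length, and in particular $J\ne0$.

It remains to check the conditions on $I'$. We have $J_\fP=0$, so $I'\neq0$. At
every other minimal prime $\q$ of $S$ we have $J_\q=S_\q$, and hence
$I'_\q=0$. So $I'\cap J$ vanishes at every associated prime of $S$, and it is
zero. Finally, $\Supp M$ contains a minimal prime $\q$ of $S$, and $\q\neq\fP$
because $u\in\q$. Then $I'\subseteq\q$, so $\dim M/I'M=1$.
\end{proof}

Our examples leave the following cases undecided.

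\begin{enumerate}
\item The rings $Q$ of Sections 4 and 5 are not Cohen--Macaulay. Is there an
example for Question \ref{q1} in which $Q$ is Cohen--Macaulay? By the proof of
Theorem \ref{positive}, the module would have infinite projective dimension,
and the depth formula would fail for $L$ and $R$ at some prime.

\item The ring $Q$ of Section 5 has an embedded prime. Is there an example for
Question \ref{q1} in which $Q$ is a complete domain?

\item The collapsed wing in Theorem \ref{tor} also has an embedded prime, which
the setting of \cite{KC} permits. Does \cite[Question 2.3]{KC} have a positive
answer when the collapsed wing is unmixed?
\end{enumerate}

\end{document}
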